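\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Local well-posedness for Hall-MHD]
{Local well-posedness for the Hall-MHD system from one linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dai's theorem that the viscous resistive Hall-MHD
system is locally well-posed in $H^s(\R^n)\times H^{s+1-\varepsilon}(\R^n)$
for $s>\frac n2-1$ and small $\varepsilon>0$ with $s+1-\varepsilon>\frac n2$.
A single energy estimate for the linearized system, taken one derivative
below the space of the data, yields the a priori bound, existence, uniqueness
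and continuity in time. No Littlewood-Paley theory or compactness argument is
needed. The proof covers $0<\varepsilon<2$ and gives uniqueness among all
solutions that are bounded in the space of the data.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the incompressible Hall-magneto-hydrodynamics
(Hall-MHD) system
\begin{equation}\label{HMHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla p-\nu\Delta u&=0,\\
b_t+u\cdot\nabla b-b\cdot\nabla u
 +\eta\nabla\times((\nabla\times b)\times b)-\mu\Delta b&=0,\\
\nabla\cdot u=\nabla\cdot b&=0,
\end{split}
\end{equation}
with divergence free data
\begin{equation}\label{initial}
u(x,0)=u_0(x),\qquad b(x,0)=b_0(x).
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the magnetic field
$b$. The viscosity $\nu$ and the resistivity $\mu$ are positive, and the
constant $\eta$ measures the Hall effect. The system is a model for magnetic
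reconnection in plasmas; a derivation can be found in \cite{ADFL}.

Since the Hall term has as many derivatives as the diffusion, the system is
quasilinear. This term also separates the scalings of the two unknowns. The
critical Sobolev index is $\frac n2-1$ for the Navier-Stokes equation, and
$\frac n2$ for the magnetic equation with $u=0$. It is therefore natural to
place $u$ and $b$ in different spaces.

Chae, Degond and Liu \cite{CDL} constructed local solutions in $H^s(\R^3)$ for
$s>\frac52$; see also \cite{CWW}. Dai lowered the index to $s>\frac n2$ in
\cite{Dai1}, and reached $H^s\times H^{s+1-\varepsilon}$ with $s>\frac n2-1$ in
\cite{Dai2}. The proof in \cite{Dai2} decomposes five flux terms by
paraproducts and estimates the pieces in turn. Uniqueness comes from a
separate $L^2$ estimate, and the construction of the solution and its
continuity in time are left to standard arguments. Later work reached critical
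indices in three dimensions. Danchin and Tan \cite{DT} treat small data with
$\nu=\mu$. Their elementary proof combines fractional Leibniz and commutator
estimates with the existence theory for smooth solutions, a continuation
criterion, compactness and an $L^2$ difference estimate. Zhang \cite{Zh} treats
large data in $H^{\frac12+\sigma}\times H^{\frac32}$, $0<\sigma<2$, by
paradifferential calculus. He also recalls how the Kato-Ponce inequality
\cite{KP} controls the Hall flux in $H^r$ when $r>\frac32$.

Our aim is a short and complete proof of the main theorem of \cite{Dai2}, which
we obtain in the following form.

\begin{Theorem}\label{thm}
Let $n\geq2$, $s>\frac n2-1$, and $r=s+1-\varepsilon>\frac n2$ with
$0<\varepsilon<2$. Let $(u_0,b_0)\in H^s(\R^n)\times H^r(\R^n)$ be divergence
free. There is a time $T>0$, depending only on $n,s,r,\nu,\mu,\eta$,
$\|u_0\|_{H^s}$ and $\|b_0\|_{H^r}$, such that
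\eqref{HMHD}--\eqref{initial} has a solution
\[
(u,b)\in C([0,T];H^s\times H^r)\cap L^2(0,T;H^{s+1}\times H^{r+1}).
\]
For every $T'\leq T$ it is the only solution in
$L^\infty(0,T';H^s\times H^r)$.
\end{Theorem}

In \cite{Dai2} the number $\varepsilon$ is small (the argument uses
$\varepsilon<1$), and uniqueness is proved among solutions which also lie in
$L^2(0,T;H^{s+1}\times H^{r+1})$.

The idea is to make no direct estimate in $H^s\times H^r$. Write the system as
$z_t=Lz+Q(z,z)$, with $z=(u,b)$ and $Q$ bilinear and symmetric. A solution $z$,
its derivatives $\partial_jz$, and the difference $z-\tilde z$ of two solutions
all satisfy the same linear equation
\[
w_t=Lw+Q(y,w),
\]
with $y=z$, $y=2z$ and $y=z+\tilde z$, respectively. We estimate $w$ in
$H^{s-1}\times H^{r-1}$ when $y$ is bounded in $H^s\times H^r$. For $w=z$ and
$w=\partial_jz$, this is the a priori bound. For differences, it gives
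uniqueness and the convergence of approximate solutions. The estimate itself
needs only the Sobolev product law, which we prove, and the antisymmetry of
the triple product.

These devices are classical, and our contribution is to arrange them so that
one estimate suffices. Deriving regularity from stability and translation
invariance goes back at least to Kruzhkov \cite{Kr}. The role of linearized and
difference bounds in weaker norms is explained by Ifrim and Tataru \cite{IT}.
Lemma \ref{le-hall} is a commutator estimate of Kato-Ponce type, proved by
comparing Fourier weights in the spirit of \cite{FMRR}. The approximation
scheme is that of Friedrichs; compare \cite{FMRR,MB}.

\section{Preliminaries}

\subsection{Notation}
Fields are real valued, $\hat f$ is the unitary Fourier transform of $f$, and
$\jb\xi=(1+|\xi|^2)^{1/2}$. The inner product
$(f,g)_{H^\sigma}=\int\jb\xi^{2\sigma}\hat f\cdot\overline{\hat g}\,d\xi$ also
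denotes the pairing of $H^{\sigma-1}$ with $H^{\sigma+1}$. We write $\PP$ for
the Leray projection and $P_N$ for the sharp Fourier cutoff to $|\xi|\leq N$.
Constants $C$, and those implied by $\lesssim$ and $\sim$, depend only on the
indices and on $n,\nu,\mu,\eta$.

For $n=2$ the fields have three components and do not depend on $x_3$. For
$n\geq4$ the curl and the cross product require an interpretation. The only
structure we use is that the ordinary MHD terms are in divergence form, that
the two curls in the Hall term are adjoint first order operators with constant
coefficients, and that $(J\times b)\cdot J'$ is antisymmetric in $J,J'$. The
proof applies unchanged to any extension with these properties, such as the
one in which $b$ is a closed $2$-form.

The hypotheses of Theorem \ref{thm} give $|r-s|<1$, so we may fix $\delta$ with
\begin{equation}\label{delta}
0<\delta<\min\Big\{1-|r-s|,\ s+1-\frac n2,\ r-\frac n2\Big\}.
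\end{equation}
In particular $\delta<\min\{1,s,r-1\}$. Let $X^\theta$ be the space of pairs of
divergence free fields in $H^{s-1+\theta}\times H^{r-1+\theta}$, with inner
product $(\cdot,\cdot)_\theta$ and norm $\|\cdot\|_\theta$. Thus the data lie in
$X^1$. On the Fourier side one sees that
\begin{equation}\label{norms}
\|w\|_{\theta+1}^2=\|w\|_\theta^2+\sum_{j=1}^n\|\partial_jw\|_\theta^2,
\qquad
\|w\|_{1-\delta}\leq\|w\|_0^\delta\|w\|_1^{1-\delta}.
\end{equation}

We quote one standard fact, the Lions-Magenes lemma
\cite[Chapter III, Lemma 1.2]{Te}: if $w\in L^2(0,T;X^1)$ and
$w_t\in L^2(0,T;X^{-1})$, then $w$ has a representative in $C([0,T];X^0)$, and
$\|w\|_0^2$ is absolutely continuous with derivative $2(w_t,w)_0$.

\subsection{Auxiliary estimates}
The first lemma is the usual product law.

\begin{Lemma}\label{le-prod}
Let $\alpha,\beta\geq0$, $\gamma\leq\min\{\alpha,\beta\}$ and
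$m:=\alpha+\beta-\gamma>\frac n2$. Then
\[
\|fg\|_{H^\gamma}\lesssim
\big\|\jb\cdot^\gamma(|\hat f|*|\hat g|)\big\|_{L^2}
\lesssim\|f\|_{H^\alpha}\|g\|_{H^\beta}.
\]
\end{Lemma}

\begin{proof}
The first inequality is clear. Put
$(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,-\gamma)$. These numbers add up to
$m$, and any two have a nonnegative sum. By duality we must show that, for
$h_i\geq0$,
\[
\int_{\xi_1+\xi_2+\xi_3=0}\ \prod_{i=1}^3\jb{\xi_i}^{-\alpha_i}h_i(\xi_i)
\lesssim\prod_{i=1}^3\|h_i\|_{L^2}.
\]
By symmetry it suffices to consider the region where $|\xi_1|$ is the smallest
of the $|\xi_i|$. There $\jb{\xi_2}\sim\jb{\xi_3}$, so
$\prod_i\jb{\xi_i}^{-\alpha_i}
\sim\jb{\xi_1}^{-\alpha_1}\jb{\xi_2}^{-\alpha_2-\alpha_3}\leq\jb{\xi_1}^{-m}$.
Apply the Cauchy-Schwarz inequality in $\xi_2$ and then in $\xi_1$, using
$\jb\cdot^{-m}\in L^2$.
\end{proof}

By \eqref{delta}, the lemma gives the three bounded products
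\begin{equation}\label{products}
H^s\cdot H^{s-\delta}\subset H^{s-1},\qquad
H^r\cdot H^{r-\delta}\subset H^{s-1},\qquad
H^{r-1}\cdot H^{r-\delta}\subset H^{r-1}.
\end{equation}
The next lemma contains the only cancellation that we need.

\begin{Lemma}\label{le-hall}
For vector fields $J\in H^{r-1}$ and $b\in H^r$,
\[
|(J\times b,J)_{H^{r-1}}|\lesssim
\|b\|_{H^r}\|J\|_{H^{r-1-\delta}}\|J\|_{H^{r-1}}.
\]
\end{Lemma}

\begin{proof}
Let $\rho=r-1>0$ and
$D(\xi,\zeta)=\big(\hat J(\zeta)\times\hat b(-\xi-\zeta)\big)\cdot\hat J(\xi)$.
Then $D(\zeta,\xi)=-D(\xi,\zeta)$, and
\[
\begin{split}
(2\pi)^{n/2}(J\times b,J)_{H^\rho}
&=\iint\jb\xi^{2\rho}D(\xi,\zeta)\,d\zeta\,d\xi\\
&=\iint_{|\zeta|<|\xi|}\big(\jb\xi^{2\rho}-\jb\zeta^{2\rho}\big)
D(\xi,\zeta)\,d\zeta\,d\xi .
\end{split}
\]
The first integral converges absolutely by Lemma \ref{le-prod}, and the second
is obtained by exchanging $\xi$ and $\zeta$ where $|\zeta|>|\xi|$. For
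$0<\tau<1$ we have $1-\tau^{2\rho}\lesssim1-\tau\leq(1-\tau)^\delta$. Taking
$\tau=\jb\zeta/\jb\xi$ and using $\jb\xi-\jb\zeta\leq|\xi+\zeta|$, we find
\[
0\leq\jb\xi^{2\rho}-\jb\zeta^{2\rho}
\lesssim\jb\xi^{2\rho-\delta}\jb{\xi+\zeta}^\delta
\qquad\text{for }|\zeta|<|\xi|.
\]
Set $\hat a=\jb\cdot^\delta\hat b$. The Cauchy-Schwarz inequality in $\xi$ and
Lemma \ref{le-prod}, with $(\alpha,\beta,\gamma)=(\rho,r-\delta,\rho)$, give
\[
|(J\times b,J)_{H^\rho}|
\lesssim\|J\|_{H^{\rho-\delta}}
\big\|\jb\cdot^\rho(|\hat J|*|\hat a|)\big\|_{L^2}
\lesssim\|J\|_{H^{\rho-\delta}}\|J\|_{H^\rho}\|a\|_{H^{r-\delta}}.
\]
Finally, $\|a\|_{H^{r-\delta}}=\|b\|_{H^r}$.
\end{proof}

\section{A priori estimate and existence}

For $y=(u,b)$ and $w=(U,B)$ in $X^1$, define $Lw=(\nu\Delta U,\mu\Delta B)$ and
\[
Q(y,w)=\tfrac12\big(\PP\,\nabla\cdot F,\ \nabla\times(G-\eta J\times b)\big),
\]
where $J=\nabla\times B$ and
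\[
F=b\otimes B+B\otimes b-u\otimes U-U\otimes u,\qquad
G=(u-\eta\nabla\times b)\times B+U\times b.
\]
The bilinear map $Q$ is symmetric and commutes with translations. Divergence
free fields satisfy $u\cdot\nabla b-b\cdot\nabla u=-\nabla\times(u\times b)$.
Hence, for $z=(u,b)\in L^\infty(0,T;X^1)$, the problem
\eqref{HMHD}--\eqref{initial} in the sense of distributions is equivalent to
\begin{equation}\label{abstract}
z_t=Lz+Q(z,z),\qquad z(0)=z_0:=(u_0,b_0),
\end{equation}
with $\nabla p=(I-\PP)\nabla\cdot(b\otimes b-u\otimes u)$. In this section we
prove the following.

\begin{Theorem}\label{thm-exist}
For $z_0\in X^1$, problem \eqref{abstract} has a solution
\[
z\in C([0,T];X^0)\cap L^\infty(0,T;X^1)\cap L^2(0,T;X^2),
\qquad T=c\,(1+\|z_0\|_1^2)^{-1/\delta},
\]
where $c>0$ does not depend on $z_0$.
\end{Theorem}

All the nonlinear terms are handled in one lemma.

\begin{Lemma}\label{le-Q}
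For $y,w\in X^1$,
\begin{align}
\|Q(y,w)\|_{-1}&\lesssim\|y\|_1\|w\|_1,\label{Q1}\\
|(Q(y,w),w)_0|&\lesssim\|y\|_1\|w\|_{1-\delta}\|w\|_1.\label{Q2}
\end{align}
\end{Lemma}

\begin{proof}
Use the first two products in \eqref{products} for $F$. Use the third for $G$
and $J\times b$, noting that $H^{s-\delta}\subset H^{r-1}$. This yields
\[
\|F\|_{H^{s-1}}+\|G\|_{H^{r-1}}\lesssim\|y\|_1\|w\|_{1-\delta},\qquad
\|J\times b\|_{H^{r-1}}\lesssim\|y\|_1\|w\|_1,
\]
and \eqref{Q1} follows. Since $\PP U=U$, integration by parts gives
\[
2(Q(y,w),w)_0=-(F,\nabla U)_{H^{s-1}}+(G,J)_{H^{r-1}}
-\eta(J\times b,J)_{H^{r-1}}.
\]
The bounds on $F$ and $G$, together with Lemma \ref{le-hall}, prove \eqref{Q2}.
\end{proof}

Because $Q$ is bounded, symmetric and translation invariant, we have
\begin{equation}\label{identities}
Q(z,z)-Q(\tilde z,\tilde z)=Q(z+\tilde z,z-\tilde z),\qquad
\partial_jQ(z,z)=Q(2z,\partial_jz),
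\end{equation}
for $z,\tilde z\in X^1$ in the first identity and $z\in X^2$ in the second. We
now come to the linear estimate. Let $\kappa=\min\{\nu,\mu\}$.

\begin{Lemma}\label{le-linear}
Let $P$ be the identity or one of the $P_N$. Let $y\in L^\infty(0,T;X^1)$ and
$f\in L^2(0,T;X^{-1})$, and suppose that $w=Pw\in L^2(0,T;X^1)$ solves
\[
w_t=Lw+PQ(y,w)+f.
\]
Then $w\in C([0,T];X^0)$ and, for almost every $t$,
\begin{equation}\label{key}
\frac d{dt}\|w\|_0^2+\kappa\|w\|_1^2
\leq C(1+\|y\|_1^2)^{1/\delta}\|w\|_0^2+2(f,w)_0.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{Q1} we have $w_t\in L^2(0,T;X^{-1})$. The Lions-Magenes lemma gives
the continuity of $w$ and
\[
\frac12\frac d{dt}\|w\|_0^2=(Lw,w)_0+(Q(y,w),w)_0+(f,w)_0.
\]
Here $(Lw,w)_0\leq-\kappa\|w\|_1^2+\kappa\|w\|_0^2$. By \eqref{Q2},
\eqref{norms} and Young's inequality,
\[
|(Q(y,w),w)_0|\leq C\|y\|_1\|w\|_0^\delta\|w\|_1^{2-\delta}
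\leq\frac\kappa2\|w\|_1^2+C\|y\|_1^{2/\delta}\|w\|_0^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
On $P_NX^0$ all the norms $\|\cdot\|_\theta$ are equivalent. By \eqref{Q1}, the
ordinary differential equation
\[
\partial_tz_N=Lz_N+P_NQ(z_N,z_N),\qquad z_N(0)=P_Nz_0,
\]
has a locally Lipschitz right hand side in this space. Its solution therefore
continues for as long as it stays bounded.

\emph{Uniform bound.} By \eqref{identities}, Lemma \ref{le-linear} applies with
$P=P_N$ and $f=0$ to $(y,w)=(z_N,z_N)$ and to $(y,w)=(2z_N,\partial_jz_N)$.
Adding these $n+1$ inequalities and using \eqref{norms}, we see that
$\psi=1+\|z_N\|_1^2$ satisfies
\[
\psi'+\kappa\|z_N\|_2^2\leq C_0\psi^{1+1/\delta},\qquad
\psi(0)\leq\psi_0:=1+\|z_0\|_1^2,
\]
with $C_0$ independent of $N$. Thus $(\psi^{-1/\delta})'\geq-C_0/\delta$, and
$\psi\leq2^\delta\psi_0$ up to the time
$T=\frac{\delta}{2C_0}\psi_0^{-1/\delta}$. Consequently $z_N$ exists on $[0,T]$
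and
\begin{equation}\label{bound}
\sup_{[0,T]}\|z_N\|_1^2+\int_0^T\|z_N\|_2^2\,dt\lesssim\psi_0.
\end{equation}

\emph{Convergence.} For $M>N$, Lemma \ref{le-linear} applies to $w=z_M-z_N$ with
\[
P=P_M,\qquad y=z_M+z_N,\qquad f=(P_M-P_N)Q(z_N,z_N).
\]
We have $\|w(0)\|_0\leq N^{-1}\|z_0\|_1$ and, by \eqref{Q1},
\[
|(f,w)_0|=\big|\big(Q(z_N,z_N),(I-P_N)z_M\big)_0\big|
\lesssim N^{-1}\|z_N\|_1^2\|z_M\|_2.
\]
Hence \eqref{key}, \eqref{bound} and Gr\"onwall's inequality give
\[
\sup_{[0,T]}\|w\|_0^2+\int_0^T\|w\|_1^2\,dt=O(N^{-1}),
\]
uniformly in $M$. So $z_N$ converges in $C([0,T];X^0)\cap L^2(0,T;X^1)$ to a
limit $z$, which inherits \eqref{bound} by Fatou's lemma. By \eqref{Q1} and
\eqref{identities}, $Q(z_N,z_N)\to Q(z,z)$ in $L^2(0,T;X^{-1})$. Since
$P_N\to I$ strongly, $z$ solves \eqref{abstract}.
\end{proof}

\section{Uniqueness and continuity}

Two more applications of Lemma \ref{le-linear}, both with $P=I$ and $f=0$,
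complete the proof of Theorem \ref{thm}.

\begin{Theorem}\label{thm-unique}
The solution $z$ of Theorem \ref{thm-exist} belongs to $C([0,T];X^1)$. If
$T'\leq T$ and $\tilde z\in L^\infty(0,T';X^1)$ solves \eqref{abstract}, then
$\tilde z=z$ on $[0,T']$.
\end{Theorem}

\begin{proof}
By \eqref{identities}, the derivative $w=\partial_jz\in L^2(0,T;X^1)$ solves
$w_t=Lw+Q(2z,w)$. Thus $\partial_jz\in C([0,T];X^0)$ for every $j$, and
$z\in C([0,T];X^1)$ by \eqref{norms}.

Likewise, the difference $w=z-\tilde z\in L^\infty(0,T';X^1)$ solves
$w_t=Lw+Q(z+\tilde z,w)$ with $w(0)=0$. Then \eqref{key} and Gr\"onwall's
inequality give $w=0$.
\end{proof}

\begin{Remark}
The same lemma shows that the solution depends on the data in a locally
Lipschitz way in $X^1$. Let $z,\tilde z$ be the solutions with data of norm at
most $R$, on the time interval corresponding to $R$, and let $w=z-\tilde z$.
Apply \eqref{key} to $w$ as above, and to $\partial_jw$ with $y=2z$ and
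$f=2Q(w,\partial_j\tilde z)$. By \eqref{Q1},
\[
2(f,\partial_jw)_0\leq\kappa\|\partial_jw\|_1^2+C\|\tilde z\|_2^2\|w\|_1^2.
\]
Summing gives $\frac d{dt}\|w\|_1^2\leq C_R(1+\|\tilde z\|_2^2)\|w\|_1^2$, and
the coefficient is integrable by \eqref{bound}. Therefore
$\sup_t\|w(t)\|_1\leq C_R'\|w(0)\|_1$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu,
\emph{Kinetic formulation and global existence for the
Hall-magneto-hydrodynamics system}, Kinet. Relat. Models 4 (2011), 901--918.

\bibitem{CDL} D. Chae, P. Degond and J.-G. Liu,
\emph{Well-posedness for Hall-magnetohydrodynamics},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.

\bibitem{CWW} D. Chae, R. Wan and J. Wu,
\emph{Local well-posedness for the Hall-MHD equations with fractional magnetic
diffusion}, J. Math. Fluid Mech. 17 (2015), 627--638.

\bibitem{Dai1} M. Dai,
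\emph{Local well-posedness of the Hall-MHD system in $H^s(\R^n)$ with
$s>\frac n2$}, arXiv:1709.02347.

\bibitem{Dai2} M. Dai,
\emph{Local well-posedness for the Hall-MHD system in optimal Sobolev spaces},
arXiv:1803.09556.

\bibitem{DT} R. Danchin and J. Tan,
\emph{The global solvability of the Hall-magnetohydrodynamics system in
critical Sobolev spaces}, arXiv:1912.09194.

\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and
J. L. Rodrigo, \emph{Higher order commutator estimates and local existence for
the non-resistive MHD equations and related models},
J. Funct. Anal. 267 (2014), 1035--1056.

\bibitem{IT} M. Ifrim and D. Tataru,
\emph{Local well-posedness for quasilinear problems: a primer},
arXiv:2008.05684.

\bibitem{KP} T. Kato and G. Ponce,
\emph{Commutator estimates and the Euler and Navier-Stokes equations},
Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{Kr} S. N. Kruzhkov,
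\emph{First order quasilinear equations in several independent variables},
Math. USSR-Sb. 10 (1970), 217--243.

\bibitem{MB} A. J. Majda and A. L. Bertozzi,
\emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Te} R. Temam,
\emph{Navier-Stokes Equations: Theory and Numerical Analysis},
North-Holland, 1977.

\bibitem{Zh} S. Zhang,
\emph{Well-posedness for the incompressible Hall-MHD system with initial
magnetic field belonging to $H^{\frac32}(\R^3)$}, arXiv:2108.09599.

\end{thebibliography}

\end{document}
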